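\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\E}{\mathfrak{E}_W}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\textsc{$\bullet$ #1}}

\begin{document}
\title[Double layers without nondegeneracy]{Heteroclinic double layers without nondegeneracy,\\ and the critical flatness of the wells}
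\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of $\Delta u=\nabla W(u)$ in the plane which join two minimizing heteroclinic connections between the same two zeros of $W\ge0$. For potentials without symmetry, convergence to fixed translates of these connections was obtained by Schatzman, and then by Fusco, Monteil--Santambrogio and Smyrnelis, under a nondegeneracy assumption on the connections. We remove this assumption. The translations are controlled by a conservation law instead, which also shows that the two limit profiles have the same centre of mass. The wells may be degenerate too: we allow all smooth wells of finite order, and all radially monotone wells whose minimum $F(r)$ on the sphere of radius $r$ satisfies $\int_0 r|\log F(r)|\d r<\infty$. This condition is sharp. For every smooth, even and convex profile $F$ which violates it, such as $e^{-1/r^2}$, we construct a smooth double-well potential with exactly two minimizing connections and no solution joining them.
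\end{abstract}

\maketitle

\section{Introduction}

Let $W:\R^n\to[0,\infty)$ be a potential vanishing at two distinct points $a^-$ and $a^+$. A flat interface between the phases $a^\pm$ is described by a minimizer of the action
\[
\E(v)=\int_\R\Big(\frac12|v'|^2+W(v)\Big)\d x
\]
among the curves going from $a^-$ to $a^+$, that is, by a minimizing heteroclinic connection. When $n\geq2$ there may be two such connections $z^-$ and $z^+$ which are not translates of each other. One then asks whether the profile can change from $z^-$ to $z^+$ along the interface. This means finding $u\in C^2(\R^2,\R^n)$ and $c^\pm\in\R$ such that
\begin{equation}\label{system}
\begin{cases}
\Delta u=\nabla W(u)&\text{in }\R^2,\\
u(x,t)\to a^\pm&\text{as }x\to\pm\infty,\text{ uniformly in }t,\\
u(x,t)\to z^\pm(x-c^\pm)&\text{as }t\to\pm\infty,\text{ uniformly in }x.
\end{cases}
\end{equation}
Such a solution is called a \emph{heteroclinic double layer}.

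The first ones were found by Alama, Bronsard and Gui \cite{ABG} (see also \cite{Alessio}), for potentials invariant under the reflection exchanging the wells. Symmetry pins the interface to the line $x=0$. In its absence the interface might drift as $|t|\to\infty$. Schatzman \cite{Schatzman} ruled this out by assuming that the matrices $\nabla^2W(a^\pm)$ are positive definite and that
\begin{description}
\item[(Spec)] $0$ is a simple and isolated eigenvalue of the operators $-\frac{\mathrm d^2}{\mathrm dx^2}+\nabla^2W(z^\pm)$.
\end{description}
Her theorem was proved again by Fusco \cite{Fusco}, and by Monteil and Santambrogio \cite{MS} through a geodesic problem in a metric space. The paper \cite{MS} is our starting point. It keeps \textbf{(Spec)} in the general case, while in the symmetric case it admits degenerate wells satisfying
\begin{equation}\label{MSwell}
\nabla W(\xi)\cdot(\xi-a^\pm)\ge c_0|\xi-a^\pm|^{p_0}\quad\text{near }a^\pm,\qquad 2\le p_0<6.
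\end{equation}
The closest result without \textbf{(Spec)} is due to Smyrnelis \cite{Smyrnelis}. For nondegenerate wells, he assumes only that the minimizing connections form two sets at positive $L^2$-distance, and he finds a solution whose distance to these sets tends to $0$ as $t\to\pm\infty$. As these sets are translation invariant, drift is not excluded, and the limits $a^\pm$ are uniform only for bounded $t$. To obtain \eqref{system} he adds a quadratic lower bound on the action near its minimizers. Assumption \textbf{(Spec)} is still in use in recent work on related problems \cite{BLO,Geng}.

One would like to solve \eqref{system} with no nondegeneracy at all, either of the connections or of the wells. We show that nothing needs to be assumed on the connections, that the wells cannot be arbitrary, and that the critical flatness is given by a logarithmic integral. Precisely, under the usual global assumptions on $W$, problem \eqref{system} has a solution whenever there are exactly two minimizing connections up to translation and each of $a^\pm$ is either smooth and of finite order, or radially monotone with
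\begin{equation}\label{logint}
\int_0 r\,|\log F(r)|\d r<\infty,\qquad F(r)=\min_{|\xi-a^\pm|=r}W(\xi).
\end{equation}
In particular no local condition is left for real-analytic potentials, and \eqref{MSwell} is enough for any $p_0<\infty$. In the other direction, we exhibit a family of smooth potentials, one for each convex profile $F$, in which \eqref{system} is solvable \emph{if and only if} \eqref{logint} holds. For $F(r)=\exp(-|r|^{-\beta})$ this means $\beta<2$.

The idea is to follow the centre of mass of the density
\[
\rho=\frac12|\partial_xu|^2-\frac12|\partial_tu|^2+W(u).
\]
Formally $\int\rho\d x$ and $\int\partial_xu\cdot\partial_tu\d x$ do not depend on $t$, and if the second quantity vanishes then $\int x\rho\d x$ is constant as well. These identities are not new. The first two are the Hamiltonian identities of \cite{GuiHam,Fusco}. The third one was used for the scalar equation by Gui \cite[Section 4]{GuiEven}, and is one of the balancing formulas in \cite{KLP}. Our difficulty is that $\int x\rho\d x$ need not be defined, and that a vanishing amount of mass sent very far could compensate a displacement of the interface. We overcome it with an estimate on the tails of an arbitrary connection, which involves the excess of action linearly and uses only the geodesic distance with weight $\sqrt{2W}$. It replaces both the funnels and the spectral estimates of \cite{MS}.

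Section \ref{sec1D} lists the assumptions and contains this tail estimate. In Section \ref{secMain} we state the main theorem and construct a minimizer of the renormalized energy. Since $z^+-z^-$ may fail to be square integrable, we cannot work in an affine space modelled on $L^2$ as in \cite{MS,Smyrnelis}, and even the existence of a competitor with finite energy requires an argument. Section \ref{secDrift} shows that no bounded solution with finite renormalized energy can drift. Section \ref{secSharp} is devoted to nonexistence: there the same conservation law shows that a very flat well pushes the interface to infinity.

To sum up, we prove:
\begin{itemize}
\item the existence of double layers with neither symmetry nor \textbf{(Spec)}, for a class of wells which includes infinitely flat ones (Theorem \ref{main}, which contains both double layer theorems of \cite{MS});
\item the convergence of the translation parameter, and the value of $c^+-c^-$, for all bounded solutions with finite renormalized energy (Theorem \ref{nodrift});
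\item the optimality of \eqref{logint} (Theorem \ref{sharp}).
\end{itemize}

\section{Heteroclinic connections and their centre of mass}\label{sec1D}

\subsection{Assumptions} Set $K=\sqrt{2W}$ and $\Sigma=\{W=0\}$, and fix two distinct points $a^\pm\in\Sigma$. Let $d_K(\xi,\xi')$ be the infimum of $\int K(\gamma)|\gamma'|$ over the curves joining $\xi$ to $\xi'$, and let $\sigma=d_K(a^-,a^+)$. Our global assumptions are those of \cite{MS}, except that the first one leaves more freedom at infinity.
\begin{description}
\item[(A1)] $W\in C^2(\R^n,[0,\infty))$, and at least one of the following holds: $\nabla^2W$ is bounded from below; $W$ is bounded from above by a polynomial; there is $\varrho>\max|a^\pm|$ such that $W(\xi)\ge W(\varrho\xi/|\xi|)$ for $|\xi|\ge\varrho$.
\item[(A2)] $\Sigma$ is a finite set.
\item[(A3)] $K\ge k(\dist(\cdot,\Sigma))$, where $k\ge0$ is continuous and $\int_0^\infty k=\infty$.
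\item[(STI)] $d_K(a^-,a)+d_K(a,a^+)>\sigma$ whenever $a\in\Sigma\setminus\{a^-,a^+\}$.
\end{description}
The only local assumption is the next one.
\begin{description}
\item[(A4)] There is $r_0>0$ such that each $a\in\{a^-,a^+\}$ is the only zero of $W$ in $\overline B(a,r_0)$ and satisfies one of the following two conditions:
\begin{enumerate}
\item[(a)] $\nabla W(\xi)\cdot(\xi-a)\ge0$ in $\overline B(a,r_0)$, and $\int_0^{r_0}r|\log F_a(r)|\d r<\infty$, where $F_a(r)=\min_{|\xi-a|=r}W(\xi)$;
\item[(b)] $W\ge c\,d_K(\cdot,a)^\gamma$ in $\overline B(a,r_0)$, for some $c>0$ and $\gamma\in(1,2)$.
\end{enumerate}
\end{description}
All five assumptions are in force from Subsection \ref{subComp} to the end of Section \ref{secDrift}. The inequality in \eqref{MSwell}, with any finite $p_0$, implies (a). Condition (b) requires no monotonicity, and the next lemma shows how common it is.

\begin{lemma}\label{loja}
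Let $a$ be an isolated zero of $W$. Suppose that, near $a$, either $W$ is real-analytic, or $W$ is $C^\infty$ and $W(\xi)\ge c|\xi-a|^p$ for some $c,p>0$. Then \emph{(b)} holds for small $r_0$.
\end{lemma}
\begin{proof}
Near $a$ there is a real-analytic $P$ with $W/2\le P\le2W$: take $W$ itself, or a Taylor polynomial of degree at least $p$. The gradient inequality of \L ojasiewicz \cite{Loj} states that $|\nabla P|\ge cP^\vartheta$ near $a$, for some $c>0$ and $\vartheta\in(1/2,1)$. Along the flow $\xi'=-\nabla P(\xi)$ we thus have $|\xi'|\le-C(P(\xi)^{1-\vartheta})'$. A trajectory starting at a point $\xi_0$ close to $a$ has therefore length at most $CP(\xi_0)^{1-\vartheta}$. It stays close to $a$ and converges to a critical point of $P$, which is a zero of $P$ by the gradient inequality, hence is $a$. Since $K\le CP(\xi_0)^{1/2}$ on this trajectory, $d_K(\xi_0,a)\le CW(\xi_0)^{3/2-\vartheta}$. This is (b) with $\gamma=2/(3-2\vartheta)$.
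\end{proof}

\subsection{Almost minimizing connections}\label{subComp}
We write $\E(v,I)$ for the action of $v$ on a set $I\subset\R$, and we define
\[
\Sc=\{v\in H^1_{loc}(\R,\R^n):\ v(\pm\infty)=a^\pm,\ \E(v)<\infty\},\qquad \W(v)=\E(v)-\sigma.
\]
The following facts are standard, see \cite{MS0,MS}. The function $d_K$ is a distance which induces the Euclidean topology and has the same bounded sets as the Euclidean distance. One has
\begin{equation}\label{young}
d_K(v(x),v(y))\le\E(v,(x,y)),
\end{equation}
so that a curve with finite action has limits at $\pm\infty$, and these belong to $\Sigma$. The minimum of $\W$ on $\Sc$ is $0$. Denoting by $\Z$ the set of minimizers, every $z\in\Z$ satisfies $z''=\nabla W(z)$, $|z'|^2=2W(z)$ and $\int|z'|^2=\sigma$. In particular $\Z$ is bounded in $C^2$.

Besides the uniform norm we use the norm
\[
\|v\|_*=\sup_{y\in\R}\|v\|_{L^2(y,y+1)}\le\min\{\|v\|_{L^2},\|v\|_\infty\}.
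\]
The corresponding distances are written $\dist_\infty$ and $\dist_*$. We include the proof of the following classical compactness property.

\begin{lemma}\label{compact}
If $v_j\in\Sc$ and $\W(v_j)\to0$, then, up to translations and to a subsequence, $v_j$ converges uniformly to an element of $\Z$. Consequently $\dist_\infty(v,\Z)\to0$ as $\W(v)\to0$.
\end{lemma}
\begin{proof}
Choose $\lambda\in(0,\sigma)$ which is not a value of $d_K(a^-,\cdot)$ on $\Sigma$, and translate $v_j$ so that $d_K(a^-,v_j(0))=\lambda$. By \eqref{young} the $v_j$ are uniformly bounded, and a subsequence converges locally uniformly to some $z$ with $\E(z)\le\sigma$. Since $z(0)\notin\Sigma$, we have $\E(z)>0$. Let $b^\pm=z(\pm\infty)\in\Sigma$. Using \eqref{young} outside $(-R,R)$, and letting $j\to\infty$ and then $R\to\infty$, we find
\[
d_K(a^-,b^-)+\E(z)+d_K(b^+,a^+)\le\sigma.
\]
As $\E(z)\ge d_K(b^-,b^+)$, \textbf{(STI)} forces $b^\pm\in\{a^-,a^+\}$, while $\E(z)>0$ excludes $b^-=a^+$ and $b^+=a^-$. Hence $z\in\Z$. It follows that $\limsup_j\E(v_j,\{|x|>R\})\le\E(z,\{|x|>R\})$, which is small for large $R$. By \eqref{young} the convergence is uniform on $\R$.
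\end{proof}

\subsection{The action in the tails} The next lemma is the key estimate. The curve $v$ is not supposed to solve any equation, and it matters that $\W(v)$ appears to the first power.

\begin{lemma}\label{tail}
There is a bounded, nonincreasing and integrable function $\omega:[0,\infty)\to[0,\infty)$ with the following property. If $v\in\Sc$ and $|v-a^+|\le r_0$ on $[x_0,\infty)$, then
\[
\E(v,(x_0+s,\infty))\le\W(v)+\omega(s)\qquad\text{for all }s\ge0.
\]
If $a^+$ satisfies \emph{(b)}, then $\omega(s)\le Cs^{-1/(\gamma-1)}$. The analogous statement holds for $a^-$.
\end{lemma}
\begin{proof}
Write $a=a^+$ and $B=\overline B(a,r_0)$, let $\lambda_0=\max_Bd_K(\cdot,a)$, and set for $0<\lambda\le\lambda_0$
\[
w(\lambda)=\min\{W(\xi):\ \xi\in B,\ d_K(\xi,a)\ge\lambda\}>0,\qquad G(\lambda)=\int_\lambda^{\lambda_0}\frac{\mathrm d\lambda'}{w(\lambda')}.
\]
Let $\omega(s)$ be the length of the interval $\{\lambda\in(0,\lambda_0]:G(\lambda)\ge s\}$. The function $g(x)=\E(v,(x,\infty))-\W(v)$ is absolutely continuous and nonincreasing. By \eqref{young},
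\[
g(x)=\sigma-\E(v,(-\infty,x))\le\sigma-d_K(a^-,v(x))\le d_K(v(x),a).
\]
Hence on $[x_0,\infty)$ we have $g\le\lambda_0$, and $-g'\ge W(v)\ge w(g)$ as long as $g>0$. If $g(x_0+s)>0$, integration gives $G(g(x_0+s))\ge s$. In all cases $g(x_0+s)\le\omega(s)$, which is the required inequality.

In case (b) we have $G(\lambda)\le C\lambda^{1-\gamma}$, so that $\omega(s)\le Cs^{-1/(\gamma-1)}$ and $\omega$ is integrable. In case (a), $W$ is nondecreasing along the rays from $a$. Thus $F_a$ is nondecreasing and $d_K(\xi,a)\le|\xi-a|\sqrt{2W(\xi)}$ in $B$. Let $\eta(\lambda)=\max\{r\le r_0:F_a(r)\le\lambda\}$. If $\xi\in B$ and $d_K(\xi,a)\ge\lambda$, then either $W(\xi)>\lambda$, or $|\xi-a|\le\eta(\lambda)$ and $W(\xi)\ge\lambda^2/(2\eta(\lambda)^2)$. By Fubini's theorem,
\[
\int_0^\infty\omega=\int_0^{\lambda_0}\frac{\lambda\d\lambda}{w(\lambda)}\le\lambda_0+2\int_0^{\lambda_0}\eta(\lambda)^2\frac{\mathrm d\lambda}\lambda=\lambda_0+4\int_0^{r_0}r\log^+\frac{\lambda_0}{F_a(r)}\d r<\infty.\qedhere
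\]
\end{proof}

We shall combine this lemma with the identity
\begin{equation}\label{cake}
\int_{|y|>S}\min\{|y|,L\}f(y)\d y=S\int_{|y|>S}f+\int_S^L\Big(\int_{|y|>s}f\Big)\d s,
\end{equation}
valid for $f\ge0$ and $0<S\le L\le\infty$. It shows that $\int|x||z'|^2\d x<\infty$ for every $z\in\Z$. Each $z\in\Z$ has therefore exactly one translate in the set of \emph{centred} connections
\[
\Z_0=\Big\{z\in\Z:\ \int_\R x\,|z'(x)|^2\d x=0\Big\}.
\]

\begin{corollary}\label{centred}
The following properties hold.
\begin{enumerate}
\item[(i)] $\Z_0$ is compact for the uniform norm.
\item[(ii)] If $z_j,\tilde z_j\in\Z_0$ and $\|z_j(\cdot-m_j)-\tilde z_j\|_*\to0$, then $m_j\to0$ and $\|z_j-\tilde z_j\|_\infty\to0$.
\item[(iii)] There is a nonincreasing integrable function $\Omega$ on $[0,\infty)$ such that every $v\in\Sc$ with $\dist_\infty(v,\Z_0)\le r_0/2$ satisfies
\[
\E(v,\{|x|>s\})\le2\W(v)+\Omega(s)\qquad\text{for all }s\ge0.
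\]
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $z_j\in\Z_0$. By Lemma \ref{compact} we may assume that $v_j=z_j(\cdot+m_j)$ converges uniformly to some $z\in\Z$. Lemma \ref{tail} applies to all the $v_j$ with the same $x_0$, so that by \eqref{cake} the integrals $\int_{|x|>S}|x||v_j'|^2$ tend to $0$ as $S\to\infty$, uniformly in $j$. Since $|v_j'|^2=2W(v_j)$ converges uniformly to $|z'|^2$, we get $-\sigma m_j=\int x|v_j'|^2\to\int x|z'|^2$. Thus $z_j$ converges uniformly to the centred translate of $z$.

(ii) By (i), and since $a^-\ne a^+$, the sequence $m_j$ is bounded. Any limit point $(z,\tilde z,m)$ satisfies $z(\cdot-m)=\tilde z$ with $z,\tilde z$ centred. Hence $m=0$ and $z=\tilde z$.

(iii) By (i) there is $R_0$ such that all the curves $v$ under consideration satisfy $|v-a^\pm|\le r_0$ for $\pm x\ge R_0$. For $s\ge R_0$ we apply Lemma \ref{tail} at both wells. For $s<R_0$ it is enough to take $\Omega(s)\ge\sigma$.
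\end{proof}

\section{Existence of double layers}\label{secMain}

For $u\in H^1_{loc}(\R^2,\R^n)$ we write $u(t)=u(\cdot,t)$ and $e(u)=\frac12|\nabla u|^2+W(u)$. If $u(t)\in\Sc$ for a.e. $t$, the renormalized energy of $u$ is
\[
\Ec(u)=\int_\R\ell_u(t)\d t,\qquad\ell_u(t)=\int_\R e(u)(x,t)\d x-\sigma=\frac12\|\partial_tu(t)\|_{L^2}^2+\W(u(t)).
\]
Let $\Hc$ be the set of such maps with $\Ec(u)<\infty$. For $u\in\Hc$, the density $e(u)$ is integrable on every strip $\{|t|<T\}$. Moreover $u(t)$ is defined for every $t$, and
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{L^2}^2\le2(t-s)\int_s^t\ell_u\qquad\text{for }s<t.
\end{equation}
Each interval $(t-1,t)$ contains some $s$ with $\W(u(s))\le\int_{t-1}^t\ell_u$. Lemma \ref{compact} and \eqref{holder} then give
\begin{equation}\label{toZ}
\dist_*(u(t),\Z)\to0\quad\text{as }|t|\to\infty,\qquad\text{for every }u\in\Hc.
\end{equation}

In this section we suppose that $\Z_0$ is disconnected:
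\begin{description}
\item[(A5)] $\Z_0$ is the union of two disjoint nonempty sets $\Z_0^-$ and $\Z_0^+$, closed for the uniform norm.
\end{description}
This is the case if the number of minimizing connections up to translation is finite and at least two. We call $\Z^\pm$ the set of all translates of elements of $\Z_0^\pm$, and we set
\[
\Ac=\{u\in\Hc:\ \dist_*(u(t),\Z^\pm)\to0\text{ as }t\to\pm\infty\}.
\]
Here is our main result.

\begin{theorem}\label{main}
Assume $\mathbf{(A1\text{--}5)}$ and $\mathbf{(STI)}$. Then there is a bounded solution $u\in C^2(\R^2,\R^n)$ of $\Delta u=\nabla W(u)$ which minimizes $\Ec$ in $\Ac$ and satisfies
\[
\lim_{x\to\pm\infty}\sup_{t\in\R}|u(x,t)-a^\pm|=0,\qquad\lim_{t\to\pm\infty}\dist_\infty(u(t),\Z_0^\pm)=0.
\]
If $\Z_0$ is finite, or more generally totally disconnected, then $u$ solves \eqref{system} with $c^-=c^+=0$ for some $z^\pm\in\Z_0^\pm$.
\end{theorem}

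In particular, if $z^-$ and $z^+$ are the only two minimizing connections up to translation, and are normalized in any way, then \eqref{system} has a solution with
\[
c^+-c^-=\frac1\sigma\int_\R x\big(|(z^-)'|^2-|(z^+)'|^2\big)\d x.
\]

\begin{remark}
Both double layer theorems of \cite{MS} are special cases. The class in which $\Ec$ is minimized there is defined by convergence in $L^2$, so its elements of finite energy belong to $\Ac$. Conversely our solution belongs to that class under \eqref{MSwell}. Indeed $f=|u-a^\pm|$ satisfies $\Delta f\ge c_0f^{p_0-1}$ in a half-plane, so that it lies below a decaying solution of $E''=c_0E^{p_0-1}$. The latter is square integrable for $p_0<6$, and dominated convergence applies. Finally, suppose that $W$ is invariant under the reflection exchanging $a^\pm$, and cut $z\in\Z$ at a point where it meets the mirror. Reflecting the half with the smaller action produces a minimizer, which equals $z$ by uniqueness for the Cauchy problem. Hence $\Z_0$ is exactly the set of symmetric minimizers, and we recover $c^\pm=0$.
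\end{remark}

\begin{remark}
The theorem is new even for polynomials with nondegenerate wells. On $\R^2$ take
\[
W(\xi)=\tfrac12(1-\xi_1^2)^2+\tfrac12(1-\xi_2^2)^2+(1+\xi_1^2)\big(4(\xi_1-\xi_2)^2-(1-\xi_1\xi_2)^2\big)^4.
\]
The zeros are $\pm(1,1)$, and $W$ is not invariant under the reflection exchanging them. Without the last term, the minimizing connections would be the translates of $(\tanh(x+b),\tanh(x-b))$, $b\in\R$. The last term selects the two values with $\tanh 2b=\pm\frac12$. It does not affect the linearized operators, whose kernels thus have dimension two.
\end{remark}

The rest of this section provides a bounded minimizer. Its behaviour at infinity is studied in Section \ref{secDrift}, where the proof of Theorem \ref{main} is completed.

\begin{lemma}\label{competitor}
The class $\Ac$ is not empty.
\end{lemma}
\begin{proof}
Pick $z^\pm\in\Z_0^\pm$, and $X\ge1$ such that both curves lie in $\overline B(a^+,r_0)$ for $x\ge X$ and in $\overline B(a^-,r_0)$ for $x\le-X$. Write $z=z^+$, $a=a^+$ and $D=\{x>X,\ 0<t<x\}$. We first construct $U\in C(\overline D)\cap C^1(D)$ such that
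\[
U(x,x)=z(x),\qquad U(x,0)=a,\qquad|U(x,t)-a|\le\sup_{y\ge x}|z(y)-a|,\qquad\int_De(U)<\infty.
\]

In case (a) we take $U=a+\frac tx(z(x)-a)$. Then $W(U)\le W(z(x))$, and
\[
\int_De(U)\le C\int_X^\infty\Big(x|z'|^2+\frac{|z-a|^2}x\Big)\d x.
\]
We know that the first term is integrable. The set $\{x>X:|z(x)-a|>r\}$ has measure at most $\sigma/F_a(r)$, whence
\[
\int_X^\infty|z-a|^2\frac{\mathrm dx}x\le\int_0^{r_0}2r\log\Big(1+\frac\sigma{F_a(r)}\Big)\d r<\infty.
\]

In case (b) we fix $\kappa>0$ with $1+1/\kappa<1/(\gamma-1)$, and take $U=z(y)$, where $y=x\theta^{-\kappa}$ and $\theta=t/x$. Then $e(U)=\frac12|z'(y)|^2(1+|\nabla y|^2)\le C|z'(y)|^2y^2/t^2$. In the variables $(y,\theta)$ we have $t^{-2}\d x\d t=y^{-1}\theta^{-2}\d y\d\theta$, and $y^{-1/\kappa}<\theta<1$ on $D$. Thus
\[
\int_De(U)\le C\int_1^\infty y^{1+1/\kappa}|z'(y)|^2\d y,
\]
which is finite by the decay rate in Lemma \ref{tail}.

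We do the same in the three regions obtained from $D$ by reflections in the axes, with the appropriate connection and well. We complete these four maps by $z^\pm(x)$ on $\{\pm t\ge|x|\}$. This gives a continuous map outside $Q=[-X,X]^2$. Let $u$ be its product with a smooth function vanishing near $Q$ and equal to $1$ outside $2Q$. Then $u(t)\in\Sc$ for a.e. $t$, and $u(t)\to z^\pm$ uniformly as $t\to\pm\infty$. The density $e(u)$ is integrable on $\{|t|<2X\}$ and on $\{|x|>|t|\}$. Since $\ell_u(t)\le\int_{|x|>|t|}e(u)\d x$ for $|t|>2X$, we conclude that $u\in\Ac$.
\end{proof}

\begin{prop}\label{minimizer}
The energy $\Ec$ has a minimizer in $\Ac$.
\end{prop}
\begin{proof}
Let $(u_j)$ be a minimizing sequence. Both $\Ac$ and $\Ec$ are invariant under translations of $\R^2$, and we pass to subsequences freely. By Corollary \ref{centred}, $d:=\dist_*(\Z^-,\Z^+)$ is positive.

\step{Step 1: translations in $t$.} We use a counting argument similar to the one in \cite{Smyrnelis}. The continuous function
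\[
f_j(t)=\dist_*(u_j(t),\Z^-)-\dist_*(u_j(t),\Z^+)
\]
is negative near $-\infty$ and positive near $+\infty$. If $f_j(t)=0$, then $\dist_*(u_j(t),\Z)\ge d/2$. By \eqref{holder} and Lemma \ref{compact} there are $h,\delta>0$, independent of $j$ and $t$, such that $\W(u_j(\cdot))\ge\delta$ a.e. on $(t-h,t+h)$. A $2h$-separated set of zeros of $f_j$ has therefore a bounded number of points. Along a subsequence, we can then cover the zeros of $f_j$ by a fixed number of intervals of a fixed length $A$, whose mutual distances tend to infinity. The sign of $f_j$ is constant on each component of the complement, so it passes from negative to positive across one of these intervals. After a translation,
\begin{equation}\label{signs}
f_j<0\text{ on }(-T_j,0),\qquad f_j>0\text{ on }(A,T_j),\qquad T_j\to\infty.
\end{equation}

\step{Step 2: translations in $x$ and passage to the limit.} Given $A'>0$, there is $s_j\in(0,A')$ with $\W(u_j(s_j))\le\Ec(u_j)/A'$. We fix $A'$ so large that, by Lemma \ref{compact} and after a translation in $x$, $\dist_\infty(u_j(s_j),\Z_0)\le r_0/2$. We may assume that $u_j(s_j)$ converges locally uniformly to some $v$, and $v$ takes its values in $\overline B(a^\pm,r_0)$ near $\pm\infty$. By \eqref{holder}, $(u_j)$ is bounded in $H^1_{loc}$. We may thus assume that it converges weakly to some $u$, and that $u_j(t)\to u(t)$ in $L^2_{loc}(\R)$ for a.e. $t$. By semicontinuity, Fatou's lemma and \eqref{holder}, for a.e. $t$ we have
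\[
\E(u(t))\le\liminf_j\E(u_j(t))<\infty\qquad\text{and}\qquad u(t)-v\in L^2(\R).
\]
The limits of $u(t)$ at $\pm\infty$ then belong to $\Sigma\cap\overline B(a^\pm,r_0)$, that is, $u(t)\in\Sc$. Using Fatou's lemma again, we obtain $u\in\Hc$ and $\Ec(u)\le\inf_\Ac\Ec$.

\step{Step 3: $u$ belongs to $\Ac$.} Let $0<\ve<\min\{d/2,|a^+-a^-|\}$. The function $\liminf_j\W(u_j(\cdot))$ is integrable. Hence there are arbitrarily large $t>A$, satisfying the conclusions of Step 2, such that along a subsequence
\[
\|u_j(t)-z_j(\cdot-m_j)\|_\infty<\ve\qquad\text{with }z_j\in\Z_0,\ m_j\in\R.
\]
By \eqref{signs}, $z_j\in\Z_0^+$ for large $j$. The $m_j$ are bounded, as otherwise $u(t)$ would stay within distance $\ve$ of a single well. By compactness of $\Z_0^+$ we get $\dist_\infty(u(t),\Z^+)\le\ve$. Together with \eqref{toZ} and the continuity of $t\mapsto u(t)$, this shows that $\dist_*(u(t),\Z^+)\to0$ as $t\to+\infty$. The argument at $-\infty$ is the same.
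\end{proof}

\begin{lemma}\label{bounded}
There is a minimizer of $\Ec$ in $\Ac$ which is a bounded classical solution of $\Delta u=\nabla W(u)$.
\end{lemma}
\begin{proof}
A minimizer $u$ also minimizes $\int e(u)$ on every disc, among the maps with the same trace. If it is bounded, it is therefore a weak solution, and a classical one by elliptic regularity. So only boundedness is at stake.

Suppose that the third alternative in \textbf{(A1)} holds, and let $\Pi$ be the projection onto $\overline B(0,\varrho)$. For $z\in\Z$, the curve $\Pi\circ z$ is a minimizer which coincides with $z$ near infinity, hence everywhere. Since $\Pi$ is $1$-Lipschitz, $\Pi\circ u$ belongs to $\Ac$ and is a bounded minimizer.

In the other two cases there are $p\ge2$ and a convex function $\Psi$ with $W\le\Psi\le C(1+W+|\xi|^p)$, namely $\Psi=W+C|\xi|^2$ or $\Psi=C(1+|\xi|^p)$. Let $B_r$, $r\le1$, be discs with a common centre. No constant below depends on this centre. By \eqref{holder} and \eqref{toZ}, $\|u(t)\|_*$ is bounded. Moreover $\int_{B_1}e(u)\le2\sigma+\Ec(u)$. Hence $u$ is bounded in $H^1(B_1)$, and so in $L^{2p}(B_1)$. For a.e. $r$ we compare $u$ with the harmonic extension $h$ of its trace on $\partial B_r$. Since $\Psi(h)$ is subharmonic,
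\[
\int_{B_r}e(u)\le\int_{B_r}\Big(\frac12|\nabla h|^2+\Psi(h)\Big)\le\frac r2\int_{\partial B_r}\big(|\nabla u|^2+\Psi(u)\big).
\]
We also have $\int_{B_r}(1+|u|^p)\le C_2r$ by the Cauchy--Schwarz inequality. Thus $G(r)=\int_{B_r}(e(u)+1+|u|^p)$ satisfies $G\le C_1rG'+C_2r$, where we may take $C_1\ge2$. The function $H=G+C_2r$ then satisfies $H\le C_1rH'$, so that $H(r)\le H(1)r^{1/C_1}$. By Morrey's Dirichlet growth theorem, $u$ is bounded in a H\"older norm on $B_{1/2}$, independently of the centre.
\end{proof}

\section{The interface does not drift}\label{secDrift}

Neither minimality nor \textbf{(A5)} is needed for the following result.

\begin{theorem}\label{nodrift}
Assume $\mathbf{(A1\text{--}4)}$ and $\mathbf{(STI)}$, and let $u\in\Hc$ be a bounded solution of $\Delta u=\nabla W(u)$. Then there is $c\in\R$ such that
\[
\dist_\infty(u(\cdot+c,t),\Z_0)\to0\qquad\text{both as }t\to-\infty\text{ and as }t\to+\infty.
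\]
Moreover $u(x,t)\to a^\pm$ as $x\to\pm\infty$, uniformly in $t$.
\end{theorem}

A bounded solution has bounded first and second derivatives. We associate with it the components of the stress-energy tensor,
\[
\rho=\tfrac12|\partial_xu|^2-\tfrac12|\partial_tu|^2+W(u),\qquad q=\partial_xu\cdot\partial_tu,\qquad\tau=\tfrac12|\partial_tu|^2-\tfrac12|\partial_xu|^2+W(u).
\]
Their absolute values do not exceed $e(u)$, and the equation gives
\begin{equation}\label{conservation}
\partial_t\rho=\partial_xq,\qquad\partial_tq=\partial_x\tau.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nodrift}]
We write $\ell=\ell_u$. With $\Omega$ as in Corollary \ref{centred}, let $\mu(S)=S\Omega(S)+\int_S^\infty\Omega$. Since $\Omega$ is monotone and integrable, $\mu(S)\to0$ as $S\to\infty$. By \eqref{cake},
\begin{equation}\label{moment}
\int_{|y|>S}|y||z'|^2\d y\le\mu(S)\qquad\text{for all }z\in\Z_0.
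\end{equation}

\step{Step 1: the position of the interface.} As $u$ and the elements of $\Z$ are equi-Lipschitz, \eqref{toZ} holds for the uniform norm as well. We choose $m(t)\in\R$ and $z_t\in\Z_0$, with no regularity in $t$, such that
\[
\|u(\cdot+m(t),t)-z_t\|_\infty\to0\qquad\text{as }|t|\to\infty.
\]
By interpolation the same holds for the derivatives in $x$. The function $\partial_tu$ is Lipschitz and square integrable, so it tends to $0$ at infinity in $\R^2$. Therefore
\begin{equation}\label{rhoconv}
\big\|\rho(\cdot+m(t),t)-|z_t'|^2\big\|_\infty\to0\qquad\text{as }|t|\to\infty.
\end{equation}
From \eqref{holder} and Corollary \ref{centred}(ii) we get $\sup_{|s-t|\le1}|m(s)-m(t)|\to0$. Hence $m(t)=o(|t|)$, and for some large $T$
\begin{equation}\label{slope}
|m(t)-m(t_0)|\le1+\tfrac12(t-t_0)\qquad\text{for }t\ge t_0\ge T.
\end{equation}
After increasing $T$, Corollary \ref{centred}(iii) gives, for a.e. $t$ with $|t|\ge T$,
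\begin{equation}\label{tail2}
\int_{|x-m(t)|>s}e(u)(x,t)\d x\le2\ell(t)+\Omega(s)\qquad\text{for all }s\ge0.
\end{equation}

\step{Step 2: a truncated first moment.} Since $q$ and $\tau$ are integrable on strips, the second identity in \eqref{conservation} shows that $\int q(x,t)\d x$ is a.e. equal to a constant. Its square is at most $4(\sigma+\ell(t))\ell(t)$, and $\ell$ is integrable. So the constant is $0$.

Fix $\chi\in C^1_c(\R)$ with $\chi(y)=y$ on $[-1,1]$ and $|\chi(y)|\le|y|$ everywhere. Given $(x_0,t_0)\in\R^2$ and $R\ge1$, we set
\[
L(t)=R+|t-t_0|,\qquad\phi(x,t)=L(t)\,\chi\Big(\frac{x-x_0}{L(t)}\Big),\qquad M(t)=\int_\R\phi\rho\d x.
\]
The function $M$ is locally Lipschitz. By \eqref{conservation} and $\int q\d x=0$, for a.e. $t$,
\[
M'(t)=\int_\R\big(\rho\,\partial_t\phi+q\,(1-\partial_x\phi)\big)\d x.
\]
The coefficients $\partial_t\phi$ and $1-\partial_x\phi$ vanish for $|x-x_0|\le L(t)$, and are bounded in terms of $\chi$ only. Thus, for $\pm(t-t_0)>0$,
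\begin{equation}\label{flux}
|M(t)-M(t_0)|\le C\int_{D^\pm}e(u),\qquad D^\pm=\{(x,s):\ \pm(s-t_0)>0,\ |x-x_0|>L(s)\},
\end{equation}
with $C$ independent of $x_0$, $t_0$ and $R$.

\step{Step 3: at well chosen times, the moment locates the interface.} Since $\ell$ is integrable, there is a sequence $t_j\to+\infty$ at which \eqref{tail2} holds and $|t_j|\ell(t_j)\to0$. There is also such a sequence tending to $-\infty$. We fix them once and for all, and claim that, along either of them and for every $(x_0,t_0,R)$,
\begin{equation}\label{goodtimes}
M(t_j)=\sigma\,(m(t_j)-x_0)+o(1).
\end{equation}
Write $m_j=m(t_j)$, $\rho_j(y)=\rho(m_j+y,t_j)$ and $\psi_j(y)=\phi(m_j+y,t_j)-(m_j-x_0)$. Since $|\int\rho_j-\sigma|\le\ell(t_j)$ and $m_j=o(|t_j|)$, the claim amounts to $\int\psi_j\rho_j\to0$. For large $j$ we have $\psi_j(y)=y$ on $\{|y|\le|t_j|/2\}$, and $|\psi_j|\le C|t_j|$ everywhere. In particular $|\psi_j(y)|\le C\min\{|y|,|t_j|\}$. For fixed $S$ and large $j$, \eqref{cake} and \eqref{tail2} give
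\[
\int_{|y|>S}|\psi_j\rho_j|\le C\big(2|t_j|\ell(t_j)+\mu(S)\big).
\]
On the other hand, by \eqref{rhoconv}, \eqref{moment} and the fact that $z_{t_j}$ is centred,
\[
\Big|\int_{|y|<S}\psi_j\rho_j\Big|=\Big|\int_{|y|<S}y|z_{t_j}'|^2\d y\Big|+o(1)\le\mu(S)+o(1).
\]
Letting $j\to\infty$ and then $S\to\infty$ proves \eqref{goodtimes}.

\step{Step 4: $m$ has limits at $\pm\infty$.} Take $t_0\ge T$ and $x_0=m(t_0)$. By \eqref{slope}, the points $(x,t)$ of $D^+$ satisfy $|x-m(t)|>R-1+\frac12(t-t_0)$. Then \eqref{tail2} yields
\[
\int_{D^+}e(u)\le2\int_{t_0}^\infty\ell+2\int_{R-1}^\infty\Omega.
\]
The function $|R\chi(y/R)-y|$ vanishes for $|y|\le R$ and is at most $2|y|$. By \eqref{rhoconv} and \eqref{moment}, this gives $|M(t_0)|\le2\mu(R)+o(1)$ as $t_0\to\infty$ with $R$ fixed. Inserting these two bounds and \eqref{goodtimes} in \eqref{flux}, with $t_j\to+\infty$, we obtain
\[
\limsup_{t_0\to\infty}\ \limsup_{j\to\infty}\ \sigma|m(t_j)-m(t_0)|\le2\mu(R)+C\int_{R-1}^\infty\Omega.
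\]
The left-hand side does not depend on $R$, so it is zero. Hence $m$ satisfies the Cauchy criterion at $+\infty$, and has a finite limit $c^+$. Changing $t$ into $-t$, it also has a finite limit $c^-$ at $-\infty$.

\step{Step 5: the two limits agree.} By \eqref{tail2} and $m(t)=o(|t|)$, the density $e(u)$ is integrable on $\{|x|>|t|\}$. We now take $x_0=t_0=0$, and use \eqref{flux} and \eqref{goodtimes} at both ends:
\[
\sigma|c^+-c^-|\le C\int_{\{|x|>R+|t|\}}e(u).
\]
Letting $R\to\infty$ gives $c^+=c^-=:c$, which proves the first assertion.

Finally, let $\ve>0$. By the first assertion and the compactness of $\Z_0$, there is $T'$ such that $|u-a^\pm|<\ve$ for $|t|\ge T'$ and $\pm x\ge T'$. Since $\partial_tu$ vanishes at infinity, the same bound holds with $2\ve$ for $|t|\le T'$ and $\pm x$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{nodrift} to the minimizer given by Lemma \ref{bounded}, and translate it so that $c=0$. Since $u\in\Ac$ and $\dist_*(\Z^-,\Z^+)>0$, we get $\dist_\infty(u(t),\Z_0^\pm)\to0$ as $t\to\pm\infty$. The curve $t\mapsto u(t)$ is continuous for the uniform norm and approaches the compact sets $\Z_0^\pm$, so its limit sets at $\pm\infty$ are nonempty and connected. If $\Z_0$ is totally disconnected, they are single points.
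\end{proof}

\section{On the sharpness of condition \textbf{(A4)}}\label{secSharp}

We now show that the logarithmic integral is a true obstruction. The statement concerns all classical solutions of \eqref{system}, with no assumption of minimality or of finite energy.

\begin{theorem}\label{sharp}
Let $F$ be a smooth, even and convex function on a neighbourhood of $0\in\R$, with $F(0)=0$ and $F(r)>0$ for $r\ne0$. There is a nonnegative $W\in C^\infty(\R^2)$ such that:
\begin{itemize}
\item $W$ vanishes only at $a^\pm=(\pm1,0)$, and $W(\xi)-|\xi|^2$ is constant outside a compact set, so that $\mathbf{(A1\text{--}3)}$ and $\mathbf{(STI)}$ hold;
\item $W(\xi)=\frac12|\xi-a^-|^2$ near $a^-$, and $W(\xi)=\frac12(\xi_1-1)^2+F(\xi_2)$ near $a^+$;
\item up to translation there are exactly two minimizing connections $z^-$ and $z^+$;
\item problem \eqref{system} has a solution, for some $c^\pm\in\R$, if and only if $\int_0r|\log F(r)|\d r<\infty$.
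\end{itemize}
\end{theorem}

The two connections will reach $a^+$ from opposite sides, at a distance $\zeta(x)$ which decays very slowly. Far to the right of the interface, a solution then looks like a multiple of the polar angle, with amplitude $\zeta(R)$ at scale $R$. This field gives the interface a slope of order $\zeta(R)^2/R$, and the integrability of this slope is the condition in the theorem. The proof makes this picture rigorous.

\begin{proof}
\textsc{$\bullet$ Step 1: construction of $W$.} Let $\Gamma$ be a smooth Jordan curve which meets the $\xi_1$-axis only at $a^\pm$ and is a vertical segment near each of these points. Choose $f_0\in C^1(\Gamma)$, smooth with nonvanishing derivative on $\Gamma\setminus\{a^-,a^+\}$, such that
\[
f_0=\tfrac12\xi_2^2\quad\text{near }a^-,\qquad f_0=1-\int_0^{|\xi_2|}\sqrt{2F}\quad\text{near }a^+.
\]
Let $f\in C^1_c(\R^2)$ be an extension of $f_0$ which is constant along the normals in a thin tubular neighbourhood $N$ of $\Gamma$. Then $|\nabla f|^2$ is smooth in $N$, as it equals $2F(\xi_2)$ near $a^+$. Take $\theta\in C_c^\infty(N,[0,1])$ equal to $1$ near $\Gamma$, take $A>\frac12\sup|\nabla f|^2$, and set
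\[
W=\frac\theta2\big(|\nabla f|^2+\dist(\cdot,\Gamma)^2\big)+(1-\theta)(A+|\xi|^2).
\]
We have $W\ge\frac12|\nabla f|^2$, with equality exactly on $\Gamma$, and the first two properties follow. For $v\in\Sc$,
\[
\E(v)=1+\int_\R\Big(\frac12|v'-\nabla f(v)|^2+W(v)-\frac12|\nabla f(v)|^2\Big)\d x.
\]
The field $\nabla f$ is tangent to $\Gamma$ and is $O(|\xi-a^\pm|)$, so each of the two arcs of $\Gamma\setminus\{a^-,a^+\}$ is a complete orbit of $v'=\nabla f(v)$. Hence $\sigma=1$, and these two orbits are the only minimizers. We call $z^\pm$ the one lying in $\{\pm\xi_2>0\}$.

The potential is convex near both wells, and $F_{a^+}(r)\ge\min\{r^2/4,F(r/\sqrt2)\}$ for small $r$. If $\int_0r|\log F|\d r<\infty$, then both wells satisfy condition (a) of \textbf{(A4)}, and Theorem \ref{main} provides a solution. From now on we assume instead that $u=(u_1,u_2)$ solves \eqref{system}, and we prove that the integral is finite.

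\step{Step 2: pointwise bounds.} The conditions at infinity make $u$ bounded, and so are its first and second derivatives. Fix $r_0$ so small that $F$ is convex on $[-r_0,r_0]$ and the formula for $W$ holds in $\overline B(a^+,r_0)$. After a translation, $|u-a^+|\le r_0$ for $x\ge0$. In this half-plane $v:=u_2$ solves $\Delta v=F'(v)$. Moreover there are $b,T>0$ such that
\begin{equation}\label{sides}
\pm v(0,t)\ge b\qquad\text{for }\pm t\ge T.
\end{equation}
Let $\zeta$ solve $\zeta'=-\sqrt{2F(\zeta)}$ with $\zeta(0)=r_0$. It is positive and decreases to $0$, and $\zeta''=F'(\zeta)$ is nonincreasing. By Taylor's formula,
\begin{equation}\label{taylor}
\frac x2|\zeta'(x)|+\frac{x^2}8\zeta''(x)\le\zeta(x/2)-\zeta(x).
\end{equation}
Since $F'$ is nondecreasing, the positive part of the difference of two solutions of $\Delta v=F'(v)$ is subharmonic. The maximum principle for bounded functions in a half-plane then gives, for $x\ge0$,
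\begin{equation}\label{vbound}
|v|\le\zeta(x),\qquad|\Delta v|\le\zeta''(x),\qquad F(v)\le\tfrac12\zeta'(x)^2.
\end{equation}
Using \eqref{taylor} and the interior gradient estimate on discs of radius $x/2$, we deduce
\begin{equation}\label{gradv}
|\nabla v|^2+F(v)\le C\,\frac{\zeta(x/4)^2}{x^2}\qquad\text{for }x>0.
\end{equation}
The maximum principle for $\Delta-1$ gives in the same way
\begin{equation}\label{expo}
|u_1-1|+|\nabla u_1|\le Ce^{-x}\quad\text{for }x\ge0,\qquad|u-a^-|+|\nabla u|\le Ce^{x}\quad\text{for }x\le0.
\end{equation}

\step{Step 3: the first moment does not tend to $-\infty$.} By Step 2, $e(u)\le C/(1+x^2)$. Hence $\int q\d x$ is independent of $t$, by \eqref{conservation}. It is zero by dominated convergence, because \eqref{system} and interpolation give $\partial_tu\to0$ as $t\to\infty$. For $t\ge1$ set
\[
M(t)=\int_\R\min\{x,t\}\,\rho(x,t)\d x.
\]
We differentiate with the help of \eqref{conservation}. The boundary terms vanish by \eqref{gradv} and \eqref{expo}, and we find
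\begin{equation}\label{Mprime}
M'(t)=\int_t^\infty\rho\d x-\int_{-\infty}^tq\d x=\int_t^\infty(\rho+q)\d x.
\end{equation}
The same bounds, together with $\rho\ge-\frac12|\partial_tu|^2$, give
\[
M(t)\ge-C-\frac12\int_0^tx|\nabla v(x,t)|^2\d x.
\]
Now $|\nabla v|^2\le\Delta(v^2/2)$ for $x>0$. Multiply this inequality by $\psi=x\,\eta(x/R,t/R)$, where $\eta\in C_c^\infty(\R^2)$ is nonnegative and equal to $1$ on $[0,2]^2$. Since $\psi$ vanishes on $\{x=0\}$ and $|\Delta\psi|\le C/R$, Green's formula yields
\[
\int_0^{2R}\!\!\int_0^{2R}x|\nabla v|^2\d x\d t\le\frac12\int_{\{x>0\}}v^2\Delta\psi+\frac12\int_{\{x=0\}}v^2\,\partial_x\psi\le CR.
\]
The averages of $M$ on the intervals $(R,2R)$ are thus bounded from below, so that
\begin{equation}\label{Mlower}
\limsup_{t\to\infty}M(t)>-\infty.
\end{equation}

\step{Step 4: blow-down at the scales where $\zeta$ varies slowly.} We measure the variation of $\zeta$ at scale $R$ by the bounded function
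\[
\delta(R)=\int_0^\infty|\zeta(sR)-\zeta(R)|\,\frac{\mathrm ds}{1+s^2}.
\]
As $\zeta$ is monotone, Frullani's formula gives $\int_0^\infty|\zeta(sR)-\zeta(R)|\frac{\mathrm dR}R=r_0|\log s|$. This proves the first of the following properties; the other two, for $R\geq2$, follow by restricting the integral defining $\delta$ to $s<1/4$ and to $s<1/R$:
\begin{equation}\label{delta}
\int_0^\infty\delta(R)\frac{\mathrm dR}R<\infty,\qquad\zeta(R/4)\le\zeta(R)+C\delta(R),\qquad\frac1R\le C\delta(R).
\end{equation}
We claim that
\begin{equation}\label{claim}
R_j\to\infty\ \text{ and }\ \frac{\delta(R_j)}{\zeta(R_j)}\to0\qquad\Longrightarrow\qquad\frac{R_jM'(R_j)}{\zeta(R_j)^2}\to-\frac2{\pi^2}.
\end{equation}

Set $\zeta_j(x)=\zeta(R_jx)/\zeta(R_j)$ and $v_j(x,t)=v(R_jx,R_jt)/\zeta(R_j)$. By assumption $\zeta_j\to1$ in $L^1(\frac{\mathrm dx}{1+x^2})$, and by monotonicity also locally uniformly on $(0,\infty)$. From \eqref{taylor} and \eqref{vbound} we see that $|v_j|\le\zeta_j$, and that $\Delta v_j\to0$ locally uniformly in $\{x>0\}$. Along a subsequence, $v_j$ converges in $C^1_{loc}(\{x>0\})$ to a harmonic function $V$ with $|V|\le1$.

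To identify $V$, choose $x_1\geq0$ with $\zeta(x_1)\le b$. In the quadrant $\{x>0,\,t>T\}$, the function $(\zeta(x+x_1)-v)_+$ is bounded and subharmonic. It vanishes on the vertical side by \eqref{sides}, and is at most $2\zeta(x)$ on the horizontal side. Comparison with its Poisson integral gives, for $x,t>0$,
\[
v(x,T+t)\ge\zeta(x+x_1)-\frac2\pi\int_0^\infty\Big(\frac t{(x-y)^2+t^2}-\frac t{(x+y)^2+t^2}\Big)\zeta(y)\d y.
\]
We rescale this inequality and pass to the limit, which is allowed since for fixed $(x,t)$ the kernel is $O(1/(1+y^2))$. We get
\[
V(x,t)\ge1-\frac4\pi\arctan\frac xt\qquad\text{for }x,t>0.
\]
So $V$ has boundary value $1$ on the positive $t$-axis. In the same way it has boundary value $-1$ on the negative $t$-axis. Being bounded, it is $V=\frac2\pi\arctan(t/x)$, and the whole sequence converges.

It remains to rescale \eqref{Mprime}:
\[
\frac{R_jM'(R_j)}{\zeta(R_j)^2}=\int_1^\infty\frac{R_j^2}{\zeta(R_j)^2}(\rho+q)(R_jx,R_j)\d x.
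\]
The terms involving $u_1$ contribute $O(R_j^3e^{-2R_j})$, by \eqref{expo} and \eqref{delta}. By \eqref{gradv}, the other terms are dominated by $C/x^2$. The one coming from $F(v)$ tends to $0$ pointwise, by \eqref{taylor} and \eqref{vbound}. The limit is therefore
\[
\int_1^\infty\Big(\frac12(\partial_xV)^2-\frac12(\partial_tV)^2+\partial_xV\,\partial_tV\Big)(x,1)\d x=\frac2{\pi^2}\int_1^\infty\frac{1-x^2-2x}{(1+x^2)^2}\d x=-\frac2{\pi^2},
\]
which proves \eqref{claim}.

\step{Step 5: conclusion.} By \eqref{claim} there is $\ve>0$ such that $RM'(R)\le-\zeta(R)^2/\pi^2$ for all large $R$ with $\delta(R)\le\ve\zeta(R)$. If instead $\delta(R)>\ve\zeta(R)$, then \eqref{gradv}, \eqref{expo}, \eqref{Mprime} and \eqref{delta} give $R|M'(R)|+\zeta(R)^2\le C\delta(R)^2$. Since $\delta$ is bounded, in both cases
\[
M'(R)\le-\frac{\zeta(R)^2}{\pi^2R}+C\,\frac{\delta(R)}R\qquad\text{for large }R.
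\]
The last term is integrable, so \eqref{Mlower} implies
\[
\int_0^{r_0}2r\log^+\big(\zeta^{-1}(r)\big)\d r=\int_1^\infty\zeta(R)^2\frac{\mathrm dR}R<\infty.
\]
For $r\le r_0/2$ we have $\zeta^{-1}(r)=\int_r^{r_0}(2F)^{-1/2}\ge r/\sqrt{2F(2r)}$. Hence $\int_0r|\log F(r)|\d r<\infty$.
\end{proof}

\begin{remark}
Theorem \ref{sharp} shows that the flatness allowed in condition (a) cannot be increased. It does not say that \textbf{(A4)} is necessary for each individual potential: the proof uses the fact that the two connections reach the flat well from opposite directions.
\end{remark}

\end{document}
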